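# Provably Convergent Variational LOCC-Assisted Circuits for Long-Range Entangled States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local operations and classical communication (LOCC) allow shallow circuits to create long-range entanglement, and variational training can adapt such circuits to a given Hamiltonian. The existing trainability theorem for this approach concerns only the size of gradients. It assumes a distribution for the gradients themselves, and it lets each gate read only a bounded number of measurement outcomes. We show that the last restriction excludes even the Greenberger–Horne–Zeilinger (GHZ) state. For look-up-table protocols, we remove both assumptions and prove a sharp gradient bound. We then prove convergence. For weakly perturbed topological stabilizer Hamiltonians on $n$ qubits, an explicit ansatz reaches the ground-state energy within total error $\varepsilon$ in $O(\log(n/\varepsilon))$ gradient steps and polynomially many shots. The allowed perturbation strength is independent of $n$ and $\varepsilon$. Every circuit used has constant LOCC-assisted depth and, at fixed accuracy, almost linear size. The result covers the surface code with any weak local perturbation.

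Long-range entangled states are costly for unitary circuits. With geometrically local gates, a surface-code state needs a depth proportional to the code distance [1]. Midcircuit measurements and feedforward reduce this depth to a constant [2,3]. Those protocols rely on the exact stabilizer structure, however, and a perturbation of the Hamiltonian destroys it.

To treat perturbed models, Yan, Ma, Zhou, and Ma introduced the LOCC-assisted variational quantum eigensolver (LOCC-VQE) [4]. Their main theorem gives nonvanishing gradients under five conditions: a local Hamiltonian ($\mathcal A1$), constant depth ($\mathcal A2$), nondecaying classical gradients ($\mathcal A3$), boundedly many gates per parameter ($\mathcal A4$), and boundedly many outcomes per gate ($\mathcal A5$). Its formal version also assumes that the quantum and classical gradient matrices are uniformly distributed on a sphere. Convergence was tested numerically on up to 20 qubits.

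Rigorous variance bounds are also known for circuits of finite local depth [5] and for circuits with single-qubit feedforward [6]. Such bounds do not show that training succeeds, and a large cost variance can coexist with many untrainable parameters [7]. Convergence theorems for unitary VQE need more. One requires a number of parameters polynomial in an effective Hilbert-space dimension [8]. A recent one, based on adiabatic warm starts, assumes that the ansatz represents the ground states and has a nondegenerate metric, and leaves the scaling of these quantities with system size open [9]. Rapid improvement with depth in the perturbative regime has been observed numerically [10].

In this work, we strengthen the theorem of Ref. [4] in two ways. Theorem 1 bounds gradients for feedforward of arbitrary fan-in, at up to logarithmic depth and with noise. Theorem 2, our main result, guarantees that training reaches the ground space of a weakly perturbed stabilizer model. It assumes nothing about representability, the landscape, or the perturbed gap. We know of no earlier such guarantee, with polynomial resources, for a topologically ordered model at size-independent coupling.

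We use the model of Ref. [4]. A circuit acts on a product state, and its Pauli rotations have angles $\theta=g(\gamma,\mathbf v)$, where $\gamma$ is trainable and $\mathbf v$ lists earlier measurement outcomes. Depth counts layers of two-qubit gates. The cost $E(\gamma)$ is the energy of the output averaged over outcomes. We first show why $\mathcal A5$ has to be removed.

**Proposition 1.** *Consider circuits of depth $d$ with a fixed layout and single-qubit measurements, in which each gate depends on a fixed set of at most $\nu$ outcomes. For $n\ge n_0(d,\nu)$, the output has fidelity at most $1/2$ with the $n$-qubit GHZ state.*

A product state already attains $1/2$. The proof is in Appendix A.

***Nonvanishing gradients with unbounded fan-in.***—Let the $j$th of the $M$ rotations be $e^{-i\theta_jP_j/2}$, with its angle read from a table:
$$\theta_j=\gamma_{j,f_j(\mathbf v)},\qquad f_j(\mathbf v)\in\{1,\dots,K_j\}.$$
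The address $f_j$ is any function of the earlier outcomes, such as a long parity or the output of a decoder. All other operations are fixed channels or measurements. Let
$$F(\theta)=\sum_{\omega\in\{0,\pm1\}^M}\hat F(\omega)e^{i\omega\cdot\theta}$$
be the energy with feedforward switched off, that is, with $\gamma_{j,a}=\theta_j$ for all $a$.

**Theorem 1.** *Draw the table entries independently and uniformly from $[0,2\pi)$. For all address functions and every $j$,*
$$\sum_{a=1}^{K_j}\operatorname{Var}\frac{\partial E}{\partial\gamma_{j,a}}\ \ge\sum_{\omega:\,\omega_j\ne0}|\hat F(\omega)|^2\prod_{i:\,\omega_i\ne0}\frac1{K_i}.\tag{1}$$
*Equality holds when the addresses are fresh, independent, uniform random variables.*

*In particular, let the circuit act on $|0\cdots0\rangle$ with $d$ layers of two-qubit gates, each a product of at most 15 Pauli rotations. Allow computational-basis measurements between layers, and end with a layer of $R_y$ followed by $R_x$ on each data qubit. Let depolarizing noise of strength $p$ act on each qubit after each layer. If all $K_j\le K$ and $H=\sum_Ph_PP$ has terms of weight at most $k$, then*
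$$\mathbb E\|\nabla E\|^2\ge(1-p)^{2k(d+1)}(2K)^{-k(15d+2)}\sum_{P\ne I}h_P^2.\tag{2}$$

*Proof sketch.* Feedforward splits each Fourier coefficient of $F$ into pieces, one for each choice of the relevant addresses. The pieces belong to distinct Fourier modes of $E$, and their sum is fixed. Cauchy–Schwarz gives Eq. (1). A Pauli-path argument, as used for unitary circuits [11], gives Eq. (2). Appendix A has the details. ∎

The relevant resource is thus the table size, whatever the fan-in. Tables with $K=2$ already contain the standard GHZ and surface-code protocols. For fixed $k$, $K$, and $p<1$, the prefactor in Eq. (2) is constant at constant depth and inverse polynomial at logarithmic depth.

Some hypothesis beyond $\mathcal A1$–$\mathcal A5$ is necessary. Applying $R_x(\gamma+\pi v)$ to $|0\rangle$, with $v$ a fair measured bit, meets all five conditions and gives $\langle Z\rangle\equiv0$. Independent table entries are a hypothesis that the user can enforce.

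***Conditions for global convergence.***—Place $n$ qubits on a box or torus $\Lambda$ in $D$ dimensions, with sites adjacent at $\ell_\infty$ distance one. The *size* $w(P)$ of a Pauli string is the number of sites in a smallest connected set containing its support. Let $\mathcal P$ be the set of strings commuting with a given, possibly empty, list of Pauli symmetries. We consider
$$H=H_0+V,\qquad H_0=\sum_a\frac{1-S_a}2,\qquad V=\sum_Pv_PP,$$
under the following conditions.

- **$\mathcal B1$. Local checks.** The $S_a$ are distinct commuting signed strings from $\mathcal P$, of size at most $\kappa$. Their common $+1$ eigenspace, the code space, has dimension $N_c\ge1$.
- **$\mathcal B2$. Weak perturbation.** The terms of $V$ lie in $\mathcal P$ and have size at most $\kappa$. At every site $x$, $\sum_{P:\,x\in\operatorname{supp}P}|v_P|\le\lambda$.
- **$\mathcal B3$. Topological order up to scale $L$.** If $Q\in\mathcal P$ commutes with all checks and $w(Q)\le L$, then $\pm Q$ is a product of checks within distance $\kappa w(Q)$ of its support.

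Condition $\mathcal B3$ is a stabilizer form of the conditions of Bravyi, Hastings, and Michalakis [15]. It concerns $H_0$ alone.

Let $|\psi_0\rangle$ be the normalized, nonzero projection of a product stabilizer state onto the code space. The *syndrome* $s(P)$ is the set of checks that anticommute with $P$. Fix a cutoff $\ell$, and consider the strings in $\mathcal P$ with nonempty syndrome and size at most $\ell$. Call two of them equivalent if $P|\psi_0\rangle=\pm P'|\psi_0\rangle$. The pool $\mathcal R$ contains one string of least size from each class. For $R\in\mathcal R$, choose a check $a(R)\in s(R)$ and set
$$G_R=iRS_{a(R)}.$$
This is a signed Hermitian Pauli string with $G_R|\psi_0\rangle=iR|\psi_0\rangle$. The ansatz is
$$|\Psi\rangle=U_1U_2\cdots U_T|\psi_0\rangle,\qquad U_t=\prod_{R\in\mathcal R:\ w(R)\le\ell_t}e^{-i\gamma_{t,R}G_R},$$
where $\ell_t=\min\{\ell,3t(t+1)\}$. The order within a layer is fixed in Appendix C.

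All parameters start at zero. For $t=1,\dots,T$, we estimate the gradient of layer $t$ by parameter shifts and take one step:
$$\gamma_{t,R}\leftarrow-\frac1{2|s(R)|}\,\widehat{\frac{\partial E}{\partial\gamma_{t,R}}}.\tag{3}$$
Building a circuit from measured gradients follows ADAPT-VQE and Riemannian gradient flow [12,13]. Dividing a residual by an unperturbed excitation energy follows the projective quantum eigensolver [14].

**Theorem 2.** *Fix $D$, $\kappa$, and $\eta>0$. There are constants $\lambda_0,C_0>0$ with the following property. Suppose that $\mathcal B1$–$\mathcal B3$ hold with $\lambda\le\lambda_0$, that $0<\varepsilon,\beta\le1/2$, and that $L\ge C_0\log(n/\varepsilon)$. Then, for suitable $T,\ell=O(\log(n/\varepsilon))$, the following hold with probability at least $1-\beta$.*

1. *The trained state satisfies*
$$\langle\Psi|H|\Psi\rangle\le E_{\rm GS}+\varepsilon,\qquad\|(1-\Pi)\Psi\|\le\varepsilon,$$
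*where $E_{\rm GS}$ is the ground-state energy and $\Pi$ projects onto the $N_c$ lowest eigenstates of $H$.*
2. *Training uses $O(n(n/\varepsilon)^\eta)$ parameters and $O(n^3(n/\varepsilon)^{4+\eta}\log(1/\beta))$ shots in total.*
3. *Every circuit used, including the final one, has an exact deterministic LOCC-assisted implementation of depth $O(1)$. It uses $O((n/\varepsilon)^\eta)$ ancillas per site, and each two-qubit gate acts within a site or between adjacent sites.*

*Proof sketch.* Move the trained layers onto the Hamiltonian. The gradient of the next layer then lists the amplitudes with which the rotated Hamiltonian creates each syndrome from $|\psi_0\rangle$. The step (3) cancels these amplitudes to first order, as in the iterated Schrieffer–Wolff transformations used to prove stability of topological order [15–17]. Our analysis is closest to Ref. [16]. Those proofs build each rotation from a term-by-term decomposition of the rotated Hamiltonian, whereas training sees only one noisy number per pool element.

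The difficulty is that a long string overlaps many perturbation terms but may create only two excitations, so its energy denominator need not compensate for its length. We show that, up to higher-order terms, only perturbations near the syndrome affect the next gradient. The learning rate $1/|s(R)|$ cancels this count, and a bound on the gradient halves at each step. When the gradient is small, the remaining terms are dominated by $H_0/2$ up to a small error, which proves global optimality (Appendix B).

The trained angles decay geometrically with $t$. After the first $O(\log T)$ layers, the total angle in any light cone is below $\ln2$, and LOCC implements such a product of rotations in constant depth. The first layers have light cones small enough for general unitary synthesis [18,19] (Appendix C). ∎

The error $\varepsilon$ refers to the total energy, so it controls the state of the whole lattice. Recent general compression theorems give constant adaptive depth at polynomial width [20,21]. Here the decay of the trained angles keeps the width almost linear and preserves the lattice geometry.

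***Perturbed GHZ chain.***—Take checks $Z_iZ_{i+1}$, the symmetry $X^{\otimes n}$, and $|\psi_0\rangle=|\mathrm{GHZ}\rangle$. A symmetric string of size below $n$ that commutes with all checks is an even product of $Z$ operators on an interval. It is a product of checks in that interval, so $\mathcal B3$ holds with $L=n-1$.

Theorem 2 therefore covers every weak symmetric local perturbation. This includes the $X$-field model of Ref. [4] at small field, because its extra term proportional to $-X^{\otimes n}$ stays at its minimum throughout training. The $Y$- and $Z$-field models break the symmetry and are not covered.

***Perturbed surface code.***—Here we impose no symmetry. If a string commutes with all checks, its $X$ and $Z$ parts each consist of closed loops and arcs ending on boundaries. When its size is below half the code distance, no arc joins opposite boundaries and no loop winds around the system. Each part is then the product of the checks it encloses, so $\mathcal B3$ holds with $L=\Theta(\sqrt n)$ on a square patch or torus.

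Theorem 2 applies to any weak local perturbation, including disordered ones, down to $\varepsilon=e^{-\Theta(\sqrt n)}$. After rescaling, the surface-code Hamiltonian of Ref. [4] at small field is a special case.

Several questions remain. The threshold $\lambda_0$ is small and not optimized, and our proof does not reach the phase transition. Theorem 2 allows shot noise but assumes noiseless gates. It trains the rotation angles, while the Pauli corrections are computed rather than learned. We also claim no speedup for estimating energies, since weakly coupled models can admit efficient classical algorithms [22]. The guarantee concerns learning a shallow circuit that prepares the state.

## Appendix A: Proofs of the fan-in obstruction and the gradient bound

*Proof of Proposition 1.* View the circuit as a directed graph of inputs, gates, measurements, and outputs, joined by quantum wires and classical controls. Let $\mathcal C_i$ consist of output $i$ and all its ancestors. These sets are distinct and have at most $B=B(d,\nu)$ elements.

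The sunflower lemma [23] says that any sufficiently large family of sets of size at most $B$ contains any prescribed number of sets with a common pairwise intersection. For large $n$, take $2B+2$ such sets, with intersection $\mathcal C_*$. The set $\mathcal C_*$ contains all of its own ancestors, and at most $2B$ quantum wires leave it. Hence two of the disjoint sets $\mathcal C_i\setminus\mathcal C_*$ and $\mathcal C_j\setminus\mathcal C_*$ receive no quantum wire from it.

Conditioned on the outcomes measured in $\mathcal C_*$, outputs $i$ and $j$ are therefore in a product state. Let $x$ and $y$ be their probabilities of reading 0. By monotonicity of fidelity under measurement, the conditional GHZ fidelity is at most
$$\tfrac12\left(\sqrt{xy}+\sqrt{(1-x)(1-y)}\right)^2\le\tfrac12.$$
Averaging over the outcomes completes the proof. ∎

*Proof of Theorem 1.* Let $e_{\mathbf v}(\theta)$ be the energy of the unnormalized branch with outcomes $\mathbf v$ and fixed angles $\theta$. Each angle occurs in one rotation, so
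$$e_{\mathbf v}(\theta)=\sum_{\omega\in\{0,\pm1\}^M}\hat e_{\mathbf v}(\omega)e^{i\omega\cdot\theta},\qquad F=\sum_{\mathbf v}e_{\mathbf v}.$$
Substituting $\theta_j=\gamma_{j,f_j(\mathbf v)}$ gives
$$E(\gamma)=\sum_\omega\sum_{\mathbf a}\hat E(\omega,\mathbf a)\prod_{j:\,\omega_j\ne0}e^{i\omega_j\gamma_{j,a_j}}.$$
Here $\mathbf a$ assigns an address to each $j\in\operatorname{supp}\omega$, and $\hat E(\omega,\mathbf a)$ is the sum of $\hat e_{\mathbf v}(\omega)$ over the outcomes that produce these addresses. Thus $\sum_{\mathbf a}\hat E(\omega,\mathbf a)=\hat F(\omega)$.

Distinct pairs $(\omega,\mathbf a)$ give distinct Fourier modes, and derivatives have mean zero. By Parseval's identity, the left side of Eq. (1) equals
$$\sum_{\omega:\,\omega_j\ne0}\sum_{\mathbf a}|\hat E(\omega,\mathbf a)|^2.$$
Cauchy–Schwarz over the $\prod_{i\in\operatorname{supp}\omega}K_i$ values of $\mathbf a$ gives Eq. (1). For fresh uniform addresses, $\hat E(\omega,\mathbf a)$ is independent of $\mathbf a$, so equality holds.

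For Eq. (2), propagate each term $P$ backward through the circuit defining $F$. A rotation leaves a commuting string unchanged. It maps an anticommuting string to $\cos\theta_j$ times itself plus $\sin\theta_j$ times another signed string. A measurement keeps or annihilates a string, and noise rescales it. Each path therefore contributes a monomial with one factor $1$, $\cos\theta_j$, or $\sin\theta_j$ per rotation. Distinct monomials are orthogonal.

On each data qubit, the factors from the final $R_x$ and $R_y$, in this backward order, are as follows. The symbol $*$ stands for sine or cosine.

| Factor of $P$ | Possible patterns |
|---|---|
| $I$ | $(1,1)$ |
| $X$ | $(1,*)$ |
| $Y$ | $(\cos,1)$, $(\sin,*)$ |
| $Z$ | $(\sin,1)$, $(\cos,*)$ |

The rows are disjoint. The monomial thus determines $P$, and then the whole path, so different paths cannot cancel.

For each $P\ne I$, choose the path that turns every nonidentity factor into $Z$ in the final layer and always takes the cosine branch afterward. Its string survives all measurements and has expectation $\pm1$ on the input. The monomial has $m$ nontrivial factors, with $1\le m\le k(15d+2)$, and mean square $2^{-m}$. Its coefficient has magnitude at least $|h_P|(1-p)^{k(d+1)}$.

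Finally, sum Eq. (1) over $j$. The resulting weight of a mode depends only on $\operatorname{supp}\omega$, and it is at least $K^{-m}$ when that support has $m\ge1$ elements. Keeping the chosen monomials gives Eq. (2). ∎

## Appendix B: Proof of global convergence

### 1. Locality norms and residuals

By the standard count of connected sets, at most $e^{c\ell}$ strings of size at most $\ell$ act on a given site, where $c=c(D)$. Fix $\mu\ge1$, to be chosen large in terms of $D$ and $\eta$. Below, $C$ denotes constants that depend only on $D$, $\kappa$, and $\mu$. Exponents obey $1\le\alpha\le\mu+1$ and $0<\delta\le1$, and we set $q=6D+8$.

All operators expanded below are combinations of strings in $\mathcal P$. Each site lies in $O(1)$ checks. If the supports of several strings form a family connected by overlaps, the size of their product is at most the sum of their sizes.

**Definition 1.** For $O=\sum_Qc_QQ$ and $u\in\mathbb R^{\mathcal R}$, let
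$$\|O\|_\alpha=\max_x\sum_{Q:\,x\in\operatorname{supp}Q}|c_Q|e^{\alpha w(Q)},\qquad|u|_\alpha=\max_a\sum_{R:\,a\in s(R)}|u_R|e^{\alpha w(R)}.$$
Define $\|O\|_\alpha^+$ like $\|O\|_\alpha$, with an extra factor $w(Q)^{D+1}$ in the sum.

**Definition 2.** For Hermitian $O$, the *residual* $\rho(O)\in\mathbb R^{\mathcal R}$ and its operator form are
$$\rho_R(O)=\operatorname{Re}\langle\psi_0|RO|\psi_0\rangle,\qquad\pi O=\sum_R\rho_R(O)R.$$

Since $|\psi_0\rangle$ is a stabilizer state, a string $Q$ has $\rho_R(Q)=\pm1$ if $Q|\psi_0\rangle=\pm R|\psi_0\rangle$, and $\rho_R(Q)=0$ otherwise. So $\pi Q$ is zero or one signed pool element. In the second case, it has the syndrome of $Q$ and size at most $\min\{w(Q),\ell\}$. A string overlaps every check in its syndrome, which gives
$$|\rho(O)|_\alpha\le\kappa\|O\|_\alpha.\tag{B1}$$
From $G_R|\psi_0\rangle=iR|\psi_0\rangle$, $H_0|\psi_0\rangle=0$, and $H_0R|\psi_0\rangle=|s(R)|R|\psi_0\rangle$, we obtain
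$$\langle\psi_0|i[G_R,O]|\psi_0\rangle=2\rho_R(O),\qquad\rho_{R'}(i[G_R,H_0])=|s(R)|\,\mathbf 1_{R=R'}.\tag{B2}$$

**Lemma 1.** *Let $O=\sum_jc_jQ_j$. Suppose that each term has an anchor $y_j\in\Lambda$ and a positive integer $m_j\ge w(Q_j)$, with $\operatorname{supp}Q_j$ within distance $m_j$ of $y_j$. If $\sum_{j:\,y_j=y}|c_j|e^{\alpha m_j}\le Z$ for all $y$, then $\|O\|^+_{\alpha-\delta}\le C\delta^{-2D-2}Z$. In particular,*
$$\Big\|\sum_Ru_RR\Big\|^+_{\alpha-\delta},\ \Big\|\sum_Ru_RG_R\Big\|^+_{\alpha-\delta}\le C\delta^{-2D-2}|u|_\alpha.\tag{B3}$$

*Proof.* Terms with $m_j=m$ that act on a given site have at most $(2m+1)^D$ possible anchors. They contribute at most $(2m+1)^Dm^{D+1}e^{-\delta m}Z$. Sum over $m$. For Eq. (B3), anchor $R$ and $G_R$ at a site of the check $a(R)$, and take $m=w(R)+\kappa$. ∎

Different pool elements give different strings $G_R$, even up to sign. Hence Eq. (B3) bounds the corresponding sums of $|u_R|$ without any cancellation.

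### 2. Effect of one layer

**Lemma 2.** *Let $|\gamma|_\alpha\le r$, $\alpha-\delta\ge1$, and $A=\sum_R\gamma_RG_R$. Let $U$ be the product of the $e^{-i\gamma_RG_R}$ in any order. If $r\le\delta^q/C$, then*
$$\|U^\dagger OU-O\|^+_{\alpha-\delta},\ \|[A,O]\|^+_{\alpha-\delta}\le C\delta^{-4D-5}r\|O\|_\alpha,\tag{B4}$$
$$\|U^\dagger OU-O-i[A,O]\|^+_{\alpha-\delta}\le C\delta^{-q}r^2\|O\|_\alpha.\tag{B5}$$
*The bound on $[A,O]$ holds for every $r$.*

*Proof.* Conjugation by one rotation is $1+\mathcal L_R$. Here $\mathcal L_RQ=0$ if the string $Q$ commutes with $G_R$, and otherwise
$$\mathcal L_RQ=(\cos2\gamma_R-1)Q+i\sin(2\gamma_R)G_RQ.$$
These coefficients have total magnitude at most $4|\gamma_R|$.

Expand $U^\dagger QU$ over subsets $\mathcal S\subseteq\mathcal R$ of the maps $\mathcal L_R$. A subset contributes only if it is *attached* to $\operatorname{supp}Q$, meaning that each of its generators is linked to that set by a chain of overlapping generators in $\mathcal S$. Anchor the resulting strings at one chosen site of $\operatorname{supp}Q$, with $m=w(Q)+\sum_{R\in\mathcal S}w(G_R)$.

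Put $z_R=4|\gamma_R|e^{(\alpha-\delta/2)w(G_R)}$. By Eq. (B3), there is $\sigma=C\delta^{-2D-3}r$, with $r\le\sigma\le1$, such that
$$\max_x\sum_{R:\,x\in\operatorname{supp}G_R}\frac{z_R}\sigma e^{\delta w(G_R)/4}\le\frac\delta4.$$

We now use the tree bound familiar from cluster expansions [24]. Let $Z_h(X)$ be the sum of $\prod_{R\in\mathcal S}(z_R/\sigma)$ over subsets attached to $X$ by chains of length at most $h$. Then $Z_0=1$. Splitting a subset along a breadth-first forest gives
$$Z_{h+1}(X)\le\prod_{R:\ \operatorname{supp}G_R\cap X\ne\emptyset}\Big(1+\frac{z_R}\sigma Z_h(\operatorname{supp}G_R)\Big).$$
Induction yields $Z_h(X)\le e^{\delta|X|/4}$ for all $h$. Consequently,
$$\sum_{\mathcal S\text{ attached to }\operatorname{supp}Q,\ |\mathcal S|\ge j}\ \prod_{R\in\mathcal S}z_R\le\sigma^je^{\delta w(Q)/4}.$$
Apply Lemma 1 at exponent $\alpha-\delta/2$ with loss $\delta/2$. The terms with $|\mathcal S|\ge j$ have norm at most $C\delta^{-2D-2}\sigma^j\|O\|_\alpha$. The case $j=1$ gives the first bound in Eq. (B4).

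The terms of $[A,O]$ obey the same estimate as the singletons, and linearity removes the restriction on $r$. Finally, the coefficients of $\mathcal L_RQ-i\gamma_R[G_R,Q]$ have total magnitude at most $4\gamma_R^2\le4\sigma|\gamma_R|$. Together with the case $j=2$, this gives Eq. (B5). ∎

Equation (B4) alone cannot give a contraction, because $\delta$ must tend to zero over successive layers. The next two lemmas remove the factor $\delta^{-4D-5}$ from the term that is linear in the residual.

For $Q\ne I$, let $N(Q)$ be the set of checks within distance $C_1w(Q)$ of $\operatorname{supp}Q$, where $C_1=C_1(\kappa)$ is sufficiently large. For every check $b$ and every $W=\sum_Qc_QQ$,
$$|N(Q)|\le Cw(Q)^D,\qquad\sum_{Q:\,b\in N(Q)}|c_Q|e^{\alpha w(Q)}\le C\|W\|_\alpha^+.\tag{B6}$$
To see the second bound, fix a site $x$ of check $b$. If $b\in N(Q)$ and $y\in\operatorname{supp}Q$, then $1\le Cw(Q)^{D+1}(1+\operatorname{dist}(x,y))^{-D-1}$. The last factor is summable over $y$.

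**Lemma 3.** *Assume $2\ell+\kappa\le L$, and let $Q\in\mathcal P$ with $Q\ne I$.*

*(a) Suppose $w(Q)\le\ell$. Put $Q^\circ=\pi Q$ if $s(Q)\ne\emptyset$, and $Q^\circ=\langle\psi_0|Q|\psi_0\rangle I$ otherwise. Then $Q-Q^\circ=Q(1-S_Q)$, where $S_Q$ is a product of checks in $N(Q)$ and commutes with $Q$.*

*(b) For any size of $Q$, if $s(R)\cap N(Q)=\emptyset$, then $[G_R,Q-\pi Q]|\psi_0\rangle=0$.*

*Proof.* (a) If $s(Q)=\emptyset$, this is $\mathcal B3$. Otherwise put $S_Q=Q\,\pi Q$. Both factors overlap a common check, so $S_Q$ is proportional to a string in $\mathcal P$ of size at most $2w(Q)+\kappa\le L$. Its syndrome is empty. By $\mathcal B3$, it is a phase times a product of checks in $N(Q)$. The phase is 1 because $S_Q|\psi_0\rangle=|\psi_0\rangle$. In particular $S_Q$ is Hermitian, so $Q$ commutes with $\pi Q$ and with $S_Q$.

(b) If $w(Q)\le\ell$, then $Q-\pi Q$ differs from $Q(1-S_Q)$ by a scalar. The generator $G_R$ commutes with $S_Q$, and $(1-S_Q)|\psi_0\rangle=0$, which proves the claim.

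If $w(Q)>\ell$, a nonzero commutator requires $G_R$ to overlap $Q$ or $\pi Q$. Both $G_R$ and $\pi Q$ have size at most $w(Q)+\kappa$, and a nonzero $\pi Q$ overlaps a check that overlaps $Q$. The nonempty set $s(R)$ would then lie in $N(Q)$, contrary to the hypothesis. ∎

**Lemma 4.** *Assume $2\ell+\kappa\le L$ and $\alpha-\delta\ge1$. For Hermitian $W$ and $A=\sum_Ru_RG_R/|s(R)|$,*
$$|\rho(i[A,W])|_{\alpha-\delta}\le C|u|_\alpha\left(\|W\|_\alpha^++\delta^{-q}|\rho(W)|_\alpha\right).$$

*Proof.* Up to a scalar, $W=\pi W+\sum_{Q\ne I}c_Q(Q-\pi Q)$. Apply Eqs. (B3) and (B4), each with loss $\delta/2$, and then Eq. (B1). This bounds the contribution of $\pi W$ by $C\delta^{-6D-7}|u|_\alpha|\rho(W)|_\alpha$.

For the rest, consider $Y=i[G_R,Q-\pi Q]$. By Lemma 3(b), $\rho(Y)=0$ unless $s(R)$ meets $N(Q)$. The operator $Y$ consists of at most two strings, with coefficients of total magnitude at most 4. Their sizes are at most $w(R)+w(Q)+\kappa$, and their syndromes lie in $s(R)\cup s(Q)$. The same three bounds hold for $\pi Y$.

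Write $\tilde u_R=|u_R|e^{\alpha w(R)}$ and $\tilde c_Q=|c_Q|e^{\alpha w(Q)}$. The contribution to $|\cdot|_\alpha$ at a check $a$ is at most $4e^{\alpha\kappa}$ times
$$\sum_{R:\,a\in s(R)}\frac{\tilde u_R}{|s(R)|}\sum_{b\in s(R)}\ \sum_{Q:\,b\in N(Q)}\tilde c_Q\ +\sum_{Q:\,a\in s(Q)}\tilde c_Q\sum_{b\in N(Q)}\ \sum_{R:\,b\in s(R)}\tilde u_R.$$
In the first term, Eq. (B6) bounds the innermost sum, and the sum over $b$ cancels the denominator. In the second, the innermost sum is at most $|u|_\alpha$, and $|N(Q)|$ is absorbed by $\|W\|_\alpha^+$. Both terms are at most $C|u|_\alpha\|W\|_\alpha^+$. ∎

### 3. Proof of Theorem 2, parts 1 and 2

Let $r_1$ be a sufficiently small constant, and define
$$r_t=2^{1-t}r_1,\qquad\mu_t=\mu+\frac1t,\qquad\delta_t=\mu_t-\mu_{t+1}=\frac1{t(t+1)}.$$
Then $\sum_t\delta_t^{-q}r_t\le Cr_1$. Set $\lambda_0=r_1\kappa^{-D-2}e^{-(\mu+1)\kappa}$, so that $\kappa\|V\|^+_{\mu_1}\le r_1$. For a sufficiently large constant $C_2$, take
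$$T=\lceil\log_2(C_2n/\varepsilon)\rceil,\qquad\ell=\lceil\mu^{-1}\ln(C_2n/\varepsilon)\rceil.$$
Choose $C_0$ so that $2\ell+\kappa\le L$.

Let $H^{(1)}=H$, $H^{(t+1)}=U_t^\dagger H^{(t)}U_t$, and $W_t=H^{(t)}-H_0$. At step $t$, layers $t,\dots,T$ are still the identity. By Eq. (B2), the exact gradient is $2\rho_R(W_t)$. Write its estimate as $2(\rho_R(W_t)+\xi_R)$, with $\xi_R=0$ outside the layer. Assume for now that at every step
$$|\xi_R|\le\tau:=\frac{r_T}{8\kappa}e^{-(\mu+1+c)\ell}.\tag{B7}$$
This implies $|\xi|_{\mu_t}\le r_t/8$.

**Contraction.** We prove by induction that
$$|\rho(W_t)|_{\mu_t}\le r_t,\qquad\|W_t\|^+_{\mu_t}\le r_1+C_3\sum_{j<t}\delta_j^{-q}r_j\le Cr_1\le1.\tag{B8}$$
Both statements hold at $t=1$. Assume them at $t$. Then $\|H^{(t)}\|_{\mu_t}\le\|H_0\|_{\mu+1}+1$, a constant independent of $r_1$ and $C_3$.

The update is $\gamma_{t,R}=-u_R/|s(R)|$, where $u_R=\rho_R(W_t)+\xi_R$ for $w(R)\le\ell_t$ and $u_R=0$ otherwise. Hence $|\gamma_t|_{\mu_t}\le|u|_{\mu_t}\le2r_t$. For small $r_1$, Lemma 2 applies with $\delta=\delta_t$ at every $t$. Equation (B4) fixes $C_3$ and gives the second statement at $t+1$.

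Let $A=\sum_R\gamma_{t,R}G_R$. By Eq. (B2),
$$\rho(W_{t+1})=\big(\rho(W_t)-u\big)+\rho(i[A,W_t])+\rho\big(H^{(t+1)}-H^{(t)}-i[A,H^{(t)}]\big).$$
The first bracket consists of $-\xi$ and the residuals with $w(R)>\ell_t$. The latter occur only when $\ell_t=3/\delta_t$, so their norm at exponent $\mu_{t+1}$ is at most $e^{-3}r_t\le r_t/8$. Lemma 4 bounds the second term, and Eqs. (B1) and (B5) bound the third. Altogether,
$$|\rho(W_{t+1})|_{\mu_{t+1}}\le\frac{r_t}4+Cr_t\big(r_1+\delta_t^{-q}r_t\big)\le\frac{r_t}2$$
once $r_1$ is small enough, uniformly in $t$, $n$, and $\ell$. This proves Eq. (B8).

**Global optimality.** Write $W=W_{T+1}=\sum_Qc_QQ$. Lemma 3(a) gives
$$H^{(T+1)}=E_*I+H_0+J+\Delta,$$
where $E_*$ is real and
$$J=\sum_{1\le w(Q)\le\ell}c_QQ(1-S_Q),\qquad\Delta=\pi W+\sum_{w(Q)>\ell}c_Q(Q-\pi Q).$$
By Eq. (B8) and the choice of $C_2$, the operator norm of $\Delta$ obeys
$$\|\Delta\|\le Cn\big(r_{T+1}+e^{-\mu\ell}\big)\le\varepsilon/8.$$
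Since $Q$ commutes with $S_Q$,
$$\pm Q(1-S_Q)\le1-S_Q\le\sum_{b\in N(Q)}(1-S_b).$$
Equations (B6) and (B8) now give $J\ge-Cr_1H_0\ge-H_0/2$. Also, $J$ is Hermitian and annihilates the code space. So $H_0+J$ vanishes on the code space and is at least $1/2$ on its orthogonal complement.

By Weyl's inequality, $H$ has $N_c$ eigenvalues within $\varepsilon/8$ of $E_*$, and all others are at least $E_*+1/2-\varepsilon/8$. Moreover,
$$\|(H-E_*)\Psi\|=\|\Delta\psi_0\|\le\varepsilon/8.$$
It follows that $\langle\Psi|H|\Psi\rangle-E_{\rm GS}\le\varepsilon/4$ and $\|(1-\Pi)\Psi\|\le(\varepsilon/8)/(1/2-\varepsilon/8)\le\varepsilon$. This is part 1.

**Sampling cost.** The number of parameters is at most $Tne^{c\ell}=O(Tn(n/\varepsilon)^{c/\mu})$. Each derivative is the difference of the energies at $\gamma_{t,R}=\pm\pi/4$. Sampling a Pauli term of $H$ in proportion to the magnitude of its coefficient gives an unbiased one-shot energy estimator of magnitude $O(n)$.

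By Hoeffding's inequality, $O(n^2\tau^{-2}\log(T|\mathcal R|/\beta))$ shots estimate each energy within $\tau$, with failure probability at most $\beta/(2T|\mathcal R|)$ conditioned on the earlier steps. A union bound gives Eq. (B7) at all steps with probability at least $1-\beta$. Since $\tau^{-1}=O((n/\varepsilon)^{2+(1+c)/\mu})$, a sufficiently large $\mu$ proves part 2. ∎

## Appendix C: Constant-depth implementation

### 1. LOCC primitives

We use three known results. Each gives an exact, deterministic LOCC-assisted circuit whose depth is an absolute constant.

- **(F1)** Any $m$-qubit Clifford unitary, including fan-out, can be implemented with $\operatorname{poly}(m)$ ancillas [25].
- **(F2)** The reflection $1-2|0^m\rangle\langle0^m|$ can be implemented with $\operatorname{poly}(m)$ ancillas. This combines (F1) with the exact constant-depth fan-out circuit for OR [26].
- **(F3)** Any $m$-qubit unitary can be implemented with at most $2^{\operatorname{poly}(m)}$ ancillas [18,19].

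The state $|\psi_0\rangle$ is prepared in constant depth by the usual method [2,3]. Measure the checks on the product state $|\varphi\rangle$ that defines it, and let $\Pi_s$ project onto the observed syndrome. Then $\Pi_s|\varphi\rangle\langle\varphi|\Pi_\emptyset\ne0$. Expanding $|\varphi\rangle\langle\varphi|$ in its stabilizers shows that one of them has syndrome $s$. Applying that string turns $\Pi_s|\varphi\rangle$ into $\Pi_\emptyset|\varphi\rangle\propto|\psi_0\rangle$.

The next lemma uses the fractional-query construction and oblivious amplitude amplification of Ref. [27]. For Pauli rotations, the sequential part of that construction is a single Clifford unitary.

**Lemma 5.** *Let $U$ be a product of $M$ Pauli rotations $e^{-i\gamma_jG_j}$ on $m$ qubits, with $\sum_j|\gamma_j|\le\ln2$. The rotations need not commute. Then $U$ has an exact constant-depth LOCC-assisted implementation with $\operatorname{poly}(M+m)$ ancillas.*

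*Proof.* Prepare ancilla $j$ in the state proportional to $\sqrt{\cos|\gamma_j|}\,|0\rangle+\sqrt{\sin|\gamma_j|}\,|1\rangle$. In the order of the rotations, apply $-i\operatorname{sgn}(\gamma_j)G_j$ controlled on ancilla $j$, omitting zero angles. This whole sequence is Clifford. Then undo the ancilla preparations.

The all-zero ancilla block of this unitary is $U/\zeta$, where
$$\zeta=\prod_j(\cos|\gamma_j|+\sin|\gamma_j|)\le e^{\sum_j|\gamma_j|}\le2.$$
Add one ancilla, with a rotation whose all-zero matrix element is $\zeta/2$. The resulting unitary $\mathsf W$ has block $U/2$.

Let $\mathsf R=1-2|0\rangle\langle0|$ on these ancillas. The all-zero block of $-\mathsf W\mathsf R\mathsf W^\dagger\mathsf R\mathsf W$ is
$$3\,\frac U2-4\,\frac U2\,\frac{U^\dagger}2\,\frac U2=U.$$
This block is unitary, so the ancillas return exactly to zero. Each of the five factors has constant depth by (F1) and (F2). ∎

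### 2. Proof of Theorem 2, part 3

For any integer $b\ge1$, we can partition $\Lambda$ into boxes of side at most $2b$, with $3^D$ colors, so that distinct boxes of the same color are more than $b$ apart. To do so, cut each axis into intervals of length between $b$ and $2b$, leave shorter axes uncut, and color adjacent intervals differently.

For layer $t$, take $b=2(\ell_t+\kappa)$. Assign each generator to a box that it touches, and order the rotations by color. Generators from different boxes of one color have disjoint supports. The light cone of the layer thus has radius $O(\ell_t)=O(t^2)$.

Consider a segment $U=U_{t'+1}\cdots U_{t''}$. Its light cone has radius $h=O(t''^3)$. Partition the lattice again with $b=2h$, and add a second copy of the data register. Following Ref. [28], write
$$U\otimes U^\dagger=\Big[\prod_B(U\otimes I)\,\mathrm{SWAP}_B\,(U^\dagger\otimes I)\Big]\mathrm{SWAP}_\Lambda,$$
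where $\mathrm{SWAP}_B$ exchanges the two copies of box $B$.

The bracketed factors commute. In the factor for $B$, we may replace $U$ by the subcircuit $U_B$ in the light cone of $B$, since all other rotations cancel. Factors of one color then have disjoint supports. Thus $U$ costs $3^D$ rounds of parallel applications of $U_B^\dagger$, a swap, and $U_B$. The second register is unentangled from the first at the end and is discarded.

Each $U_B$ acts on $O(t''^{3D})$ sites. By Eq. (B3) with $\delta=1$, the rotations of layer $t$ that act on one site have total angle at most $Cr_t$. The total angle in $U_B$ is therefore at most
$$Cr_1\,t''^{3D}\,2^{-t'}.\tag{C1}$$

Split the ansatz into two segments at $t_*=\min\{T,\lceil3D\log_2T\rceil\}$.

- For layers $1,\dots,t_*$, each $U_B$ acts on $\operatorname{poly}(\log\log(n/\varepsilon))$ qubits. By (F3), it has constant depth with $(n/\varepsilon)^{o(1)}$ ancillas.
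- For the remaining layers, if any, Eq. (C1) is at most $Cr_1\le\ln2$ for small $r_1$. Each $U_B$ has at most $e^{c\ell}\operatorname{polylog}(n/\varepsilon)$ rotations. By Lemma 5, it has constant depth with $(n/\varepsilon)^{O(c/\mu)}\operatorname{polylog}(n/\varepsilon)$ ancillas.

For large $\mu$, both counts are $O((n/\varepsilon)^\eta)$. Place the ancillas for $U_B$ at one site of $B$, and teleport its data qubits there and back. Entanglement swapping does this in constant depth, with gates between adjacent sites and polylogarithmically many further ancillas per site.

A training circuit consists of the layers already trained, preceded by one shifted rotation $e^{\mp i\pi G_R/4}$. That rotation is a Clifford unitary on $O(\ell)$ nearby sites, so (F1) and the same teleportation implement it. This completes the proof. ∎

**Remark.** Without (F3), Lemma 5 alone gives depth $O(\log^*(n/\varepsilon))$, where $\log^*$ is the iterated logarithm. Cut the ansatz at $t_0=0$ and $t_{j+1}=t_j+\lceil2^{t_j/(3D)}\rceil$. Then $t_{j+1}^{3D}\le C2^{t_j}$, so Eq. (C1) is at most $\ln2$ on every segment for small $r_1$. There are $O(\log^*T)$ segments.
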